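\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\F}{{\mathbb F}}
\newcommand{\Runs}{{\mathcal R}}

\begin{document}

\title{A short proof for constrained multilinear detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In the \textsc{$k$-CMlD} problem we are given an arithmetic circuit with colored variables, and we look for a multilinear monomial of degree $k$ that uses no color too often. Koutis gave a randomized algorithm for it that takes $O^*(2.54^k)$ time and polynomial space. We prove his theorem, with the later bound $O^*(2^k)$, in about a page and for arbitrary circuits. The only result we quote is the Schwartz-Zippel Lemma. Earlier proofs rule out cancellation by separate arguments for the circuit and for the colors. Here both are replaced by the evaluation of one formula at one 0-1 point.
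\end{abstract}

\section{Introduction}

\textsc{Graph Motif} is the problem of finding, in a vertex-colored graph, a connected set of $k$ vertices that carries a prescribed multiset of colors. It comes from the study of metabolic networks~\cite{LFS}, and it is NP-hard but fixed parameter tractable~\cite{FFHV}. Guillemot and Sikora~\cite{GS} solved it in $O^*(4^k)$ time\footnote{The $O^*$ notation omits a polynomial in the length of the input.} with the multilinear detection method of Koutis and Williams~\cite{K08,W}. Koutis~\cite{K12} lowered the bound to $O^*(2.54^k)$ by building the colors into the detection problem.

We use his definitions. A circuit has addition gates, multiplication gates, and terminals labeled by variables. The fan-out is unrestricted, and the polynomial it computes over the integers need not be homogeneous or of small degree.

\medskip
\noindent\textsc{$k$-CMlD}. The input consists of an integer $k$ and \\
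(i) a circuit $C$ that computes a polynomial $P(X)$, \\
(ii) a color $\chi(x)$ for each variable $x\in X$, \\
(iii) a multiplicity $\mu(c)\in{\mathbb N}$ for each color $c$.

\noindent A monomial is \textbf{allowed} if it is multilinear and has at most $\mu(c)$ variables of each color $c$. The question is whether $P(X)$ has an allowed monomial of degree $k$.
\medskip

The following statement contains the main theorem of~\cite{K12}, which has $2.54$ in place of $2$.

\begin{theorem}\label{th:main}
A randomized algorithm decides \textsc{$k$-CMlD} within $O^*(2^k)$ time and polynomial space. It rejects every no-instance, and accepts every yes-instance with probability at least $1/2$.
\end{theorem}

Our contribution is the proof. The base $2$ is due to Bj\"orklund, Kaski and Kowalik~\cite{BKK}, and Eiben, Koana and Wahlstr\"om~\cite{EKW} later recovered their sieve as a case of determinantal sieving. Both sieves take a polynomial over a field of characteristic~$2$. So they do not by themselves prove the theorem, because the allowed monomials of $P$ may all have even coefficients. The usual remedy, also used in~\cite{K12}, is to rewrite the circuit and put multipliers on its wires so that the coefficients become~$1$. This step is delicate: Bentert et al.~\cite{BCC} showed that the normal form proposed for it in~\cite{KW} fails on a circuit for $(x+y)^2$, and they gave a repair.

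The simplest complete proof that we know of in the literature therefore has three stages. One transforms the circuit and obtains monomials of coefficient $1$ from the tree certificates of~\cite{BCC}. One extracts the part of degree~$k$. One then shows that an allowed monomial survives the sieve, either by pairing off terms and decoding the remaining ones~\cite{BKK}, or by representing a truncated partition matroid~\cite{EKW}.

We need no certificates, no separate extraction, no decoding and no matroids. We read the circuit as a program that prints variables, and let the multiplier at an addition gate depend on how many variables have been printed so far. Then a 0-1 setting of the multipliers can turn the whole polynomial into any one of its monomials of degree $k$. The survival of an allowed monomial comes down to the fact that the identity matrix has determinant~$1$.

Several ingredients are borrowed. Giving each color a subspace of dimension at most $\mu(c)$ is the idea of~\cite{K12}. Steps (b) and (c) below are the substitution of~\cite{BKK}, and its reading as a determinant is from~\cite{EKW}. Identity~(\ref{eq:det}) is Ryser's formula~\cite{R} in characteristic~$2$. Multipliers that depend on the position appear for walks in~\cite{W}, and Malod and Portier~\cite{MP} use a similar index to separate the repeated uses of a gate.

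Section~\ref{sec:proof} contains the whole proof. In Section~\ref{sec:motif} we deduce the bounds for \textsc{Graph Motif} and \textsc{Min-Substitute}.

\section{The algorithm and its analysis}\label{sec:proof}

We use the Schwartz-Zippel Lemma~\cite{S,Z}: a non-zero polynomial of total degree at most $d$ over a finite field $\F$ vanishes at a uniformly random point with probability at most $d/|\F|$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $1\le k\le |X|$, that all $\mu(c)\le k$, and that each gate has two inputs, left and right, which may be the same node. Let $C$ have $n$ nodes. Let $\F$ be the smallest field of characteristic $2$ with $|\F|\ge 2(n+2)k$; exhaustive search constructs it in polynomial time.

Read $C$ as a nondeterministic program. To \emph{run} a terminal, print its variable. To run $f\times h$, run $f$ and then $h$. To run $f+h$, choose one of the two inputs and run it. Since there is no subtraction, the monomials of $P$ are exactly the products printed by the runs of the output node. Let $\Runs$ be the set of those runs $\rho$ that print exactly $k$ variables, and call these variables $\rho_1,\ldots,\rho_k$.

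Let a clock count the variables printed so far. A gate prints something before it finishes, and as $C$ is acyclic it is not entered again until it has finished. This gives the \textbf{clock property}: a run never enters the same gate twice at the same clock time.

\medskip
The algorithm has three steps. All its random choices are uniform and independent.

\smallskip
\noindent(a) For each addition gate $g$ and each time $0\le i<k$, pick $t_{g,i}\in\F$. When a run enters $g$ at time $i$, the left choice has weight $t_{g,i}$ and the right choice has weight $1-t_{g,i}$. Let $w(\rho)$ be the product of the weights of the choices made by $\rho$, and define
\[
   Q(X)=\sum_{\rho\in\Runs} w(\rho)\,\rho_1\cdots\rho_k .
\]

\noindent(b) For each color $c$, pick vectors $b_{c,1},\ldots,b_{c,\mu(c)}\in\F^k$. For each variable $x$ of color $c$, pick scalars $a_{x,1},\ldots,a_{x,\mu(c)}\in\F$ and put $v_x=\sum_r a_{x,r}\,b_{c,r}$.

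\smallskip
\noindent(c) For each $s\in\{0,1\}^k$, evaluate $Q$ with every $x$ set to the dot product $v_x\cdot s$. Accept if and only if the sum $S$ of these $2^k$ values is non-zero.

\medskip
To evaluate $Q$, let $g[i,j]$ be the analogous weighted sum over the runs of node $g$ that take the clock from $i$ to $j$, where $0\le i<j\le k$. For a terminal $x$ this is $x$ if $j=i+1$, and $0$ otherwise. For a gate,
\[
 g[i,j]=\begin{cases}
   \sum_{i<l<j} f[i,l]\,h[l,j] & \text{if } g=f\times h,\\[3pt]
   t_{g,i}\,f[i,j]+(1-t_{g,i})\,h[i,j] & \text{if } g=f+h.
 \end{cases}
\]
The entry $[0,k]$ of the output node is $Q$. So one evaluation takes $O(nk^3)$ field operations, and the algorithm uses $O^*(2^k)$ time and polynomial space.

For correctness, observe that all $u_1,\ldots,u_k\in\F^k$ satisfy
\begin{equation}\label{eq:det}
   \sum_{s\in\{0,1\}^k}(u_1\cdot s)\cdots(u_k\cdot s)=\det(u_1,\ldots,u_k).
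\end{equation}
Indeed, both sides are linear in each $u_i$, so we may take the $u_i$ among the unit vectors $e_1,\ldots,e_k$. If $d$ different ones occur, the left side is $2^{k-d}$. In characteristic $2$, both sides are thus $1$ if $d=k$ and $0$ otherwise. Applying (\ref{eq:det}) to each term of $Q$ gives
\begin{equation}\label{eq:main}
   S=\sum_{\rho\in\Runs} w(\rho)\,\det(v_{\rho_1},\ldots,v_{\rho_k}).
\end{equation}

\textbf{Annihilation.} If $\rho_1\cdots\rho_k$ is not allowed, then either its determinant has a repeated column, or more than $\mu(c)$ of its columns lie in the span of $b_{c,1},\ldots,b_{c,\mu(c)}$ for some $c$. In both cases the determinant is~$0$. Hence $S=0$ on a no-instance.

\smallskip
\textbf{Survival.} Suppose that some $\rho\in\Runs$ prints an allowed monomial. We give 0-1 values of $t,a,b$ for which $S=1$.

By the clock property, we can set the $t_{g,i}$ to $0$ or $1$ so that every choice made by $\rho$ has weight $1$. Then $w(\rho)=1$. Any other run first departs from $\rho$ by making the opposite choice at the same gate and time, so its weight is $0$.

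Next, if $\rho_i$ is the $r$-th variable of color $c$ in the list $\rho_1,\ldots,\rho_k$, set $b_{c,r}=e_i$ and $a_{\rho_i,r}=1$; note that $r\le\mu(c)$. Set the rest of $a$ and $b$ to zero. The $\rho_i$ are distinct, so $v_{\rho_i}=e_i$ for all $i$, and (\ref{eq:main}) reads $S=\det(e_1,\ldots,e_k)=1$.

Thus the right side of (\ref{eq:main}) is a non-zero polynomial in the entries of $t,a,b$. Each weight has degree at most $nk$ by the clock property, and each determinant has degree at most $2k$. By the Schwartz-Zippel Lemma, $S=0$ with probability at most $(n+2)k/|\F|\le 1/2$.
\end{proof}

\textbf{The Role of the Clock:} Take the circuit $g\times g$ with $g=x+y$, which is essentially the example of~\cite{BCC}. With one multiplier per wire, the runs that print $xy$ and $yx$ have the same weight and cancel. With the clock, the coefficient of $xy$ in $Q$ is $t_{g,0}(1-t_{g,1})+(1-t_{g,0})t_{g,1}=t_{g,0}+t_{g,1}$.

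\section{\textsc{Graph Motif} and a Variant}\label{sec:motif}

The two bounds below were first obtained in~\cite{BKK}; the bases in~\cite{K12} are $2.54$ and $5.08$. We treat the decision versions, and write $\mu(c)$ for the multiplicity of color $c$ in a motif of size $k$. Since Theorem~\ref{th:main} applies to every circuit, the reduction does not have to control degrees or coefficients.

\begin{theorem}\label{th:motif}
\textsc{Graph Motif} can be decided in randomized $O^*(2^k)$ time and polynomial space.
\end{theorem}
\begin{proof}
As in~\cite{GS}, we generate connected sets by joining them along edges. Give each vertex $u$ a variable $x_u$ of the same color, and put
\[
  T_{u,1}=x_u,\qquad T_{u,d+1}=T_{u,d}+\sum_{z\text{ adjacent to }u}T_{u,d}\,T_{z,d},\qquad P=\sum_u T_{u,k}.
\]
By induction on $d$, the vertices of any monomial of $T_{u,d}$ form a connected set containing $u$. Conversely, every connected set of at most $d$ vertices containing $u$ occurs as a multilinear monomial of $T_{u,d}$. This is clear for $\{u\}$. For a larger set, cut a spanning tree at an edge $uz$ and apply induction to the two pieces. So the allowed monomials of degree $k$ in $P$ are exactly the occurrences of the motif, and Theorem~\ref{th:main} applies.
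\end{proof}

In \textsc{Min-Substitute}~\cite{DFV}, up to $p\le k$ colors of the motif may be replaced by others. Equivalently, we look for a connected set of $k$ vertices whose \emph{excess} $\sum_c\max(0,m_c-\mu(c))$ is at most $p$, where $m_c$ is the number of its vertices of color $c$.

\begin{theorem}
\textsc{Min-Substitute} can be decided in randomized $O^*(2^k)$ time and polynomial space.
\end{theorem}
\begin{proof}
Use the circuit of Theorem~\ref{th:motif}. In step (b), pick $p$ spare vectors and append these same vectors to the list of every color. Consider a multilinear monomial of degree $k$. If its excess is greater than $p$, the colors with $m_c>\mu(c)$ contribute $\sum m_c$ columns in the span of $p+\sum\mu(c)<\sum m_c$ vectors, where the sums range over those colors. So its determinant is $0$. If its excess is at most $p$, its variables $\rho_1,\ldots,\rho_k$ can be matched to distinct vectors from their lists. Set the vector matched to $\rho_i$ to $e_i$, and let the scalars of $\rho_i$ select it. The rest of the proof of Theorem~\ref{th:main} is unchanged.
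\end{proof}

\end{document}
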